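\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}

\title[Partition functions of rearrangement scenarios]{The computational complexity of approximating partition functions of rearrangement scenarios of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a fully polynomial randomized approximation scheme (FPRAS) for the partition function of all scenarios, of every length, which transform one genome into another by fusions and fissions of circular chromosomes. We also sample these scenarios in polynomial time. Equivalently, every transition probability of the continuous-time random transposition walk, however small, can be approximated in polynomial time, and the walk can be simulated conditionally on its endpoint. The method also gives an FPRAS for the number of transitive scenarios of a prescribed length. These are the simple Hurwitz numbers, with the degree, the genus and the ramification profile all part of the input.
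\end{abstract}

\maketitle

\section{The Partition Function}

Fix $n\ge2$ and a permutation $\sigma\in S_n$. A \emph{scenario} of length $k$ for $\sigma$ is a sequence of $k$ transpositions $(i\,j)$ with product $\sigma$. Let $N_k(\sigma)$ be the number of such sequences. For $t>0$, the subject of this paper is the partition function
\[Z(\sigma,t)=\sum_{k\ge0}N_k(\sigma)\frac{t^k}{k!}.\]

This function arises in the fusion--fission model of genome rearrangement (see Dias and Meidanis, 2001). A genome with circular chromosomes, all of whose genes lie on one strand, is described by the permutation which sends each gene to its successor. Multiplication by a transposition either fuses two chromosomes or splits one. Suppose that each transposition occurs at rate $1$. Then genome $\pi$ evolves into $\pi\sigma$ in time $t$ with probability $e^{-t\binom n2}Z(\sigma,t)$. Given the two genomes, a scenario of length $k$ has posterior probability proportional to $t^k/k!$. The same walk serves as a proxy for evolution by reversals (Eriksen and Hultman, 2004).

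Work on the complexity of counting scenarios has concentrated on the shortest ones. Mikl\'os and Smith (2015a) proved that counting them on a star tree is \#P-complete under the Single Cut-or-Join model. Mikl\'os and Tannier (2012) gave an FPRAS for two genomes under the Double Cut-and-Join model. The purpose of this programme is statistical inference (Mikl\'os and Smith, 2015b). However, shortest scenarios only determine the likelihood in the limit $t\to0$. Serdoz et al.\ (2017) argue for using the full likelihood, but the general methods for evaluating it have factorial cost (Terauds and Sumner, 2020). In our model, working with cycle types lowers the cost to $e^{O(\sqrt n)}$. Direct simulation does not help, because the cycle type of $\sigma$ may be exponentially unlikely. To our knowledge, no polynomial-time approximation for general $\sigma$ and $t$ was known.

A scenario is \emph{transitive} if its transpositions generate a transitive group. Let $H_k(\sigma)$ count the transitive scenarios of length $k$. If $\sigma$ has $\ell$ cycles, then $H_k(\sigma)>0$ exactly when $k=n+\ell-2+2g$ for an integer $g\ge0$. Divided by the order of the centralizer of $\sigma$, this is the simple Hurwitz number of genus $g$, which counts connected branched covers of the sphere. Genus $0$ has a product formula (see Goulden and Jackson, 1997) and an efficient sampler (Duchi, Poulalhon and Schaeffer, 2014). For general genus there is a formula in terms of Hodge integrals (Ekedahl et al., 2001). Asymptotic results are known in certain ranges of large genus (Chapuy, Louf and Walsh, 2024; Louf and Teyssier, 2026).

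We prove that both quantities can be approximated on all inputs. Section~\ref{sec:cc} fixes the computational notions. Section~\ref{sec:setup} develops the estimates for transitive scenarios that we need. In Section~\ref{sec:poly} we calculate $Z(\sigma,t)$ within a polynomial factor, by showing that it is enough to keep one arbitrary orbit together with orbits containing at most two cycles of $\sigma$. Section~\ref{sec:Z} deduces the main result, Theorem~\ref{thm:main}: an FPRAS and a sampler for $Z(\sigma,t)$. Section~\ref{sec:H} gives an FPRAS and a sampler for $H_k(\sigma)$ (Theorem~\ref{thm:H}).

\section{Computational complexity}\label{sec:cc}

\begin{defn}
An \emph{FPRAS} for a quantity $Q$ is a randomized algorithm which, with probability at least $3/4$, returns $Q$ within a factor $1+\epsilon$, in time polynomial in $1/\epsilon$ and the size of the instance. A sampler has \emph{error} $\delta$ if its output is within total variation distance $\delta$ of the target distribution.
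\end{defn}

The size of an instance $(\sigma,k)$ is $n+k$. The size of an instance $(\sigma,t)$, with $t$ rational, is $n+t$ plus the bit length of $t$. Thus $k$ and $t$ are measured in unary, as they must be if scenarios are to be written down.

We use the following theorem on self-reducible problems. A leaf of weight $w$ stands for $w$ solutions.

\begin{thm}[Sinclair and Jerrum, 1989]\label{thm:SJ}
Suppose that an instance determines a rooted tree of polynomial depth whose leaves have positive integer weights, and that the children of a vertex and the weight of a leaf are computable in polynomial time. Suppose that the total weight below any vertex can be computed within a polynomial factor in deterministic polynomial time. Then the total weight has an FPRAS. Moreover, a leaf can be sampled in proportion to its weight, with error $\delta$, in time polynomial in the size and $\log(1/\delta)$.
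\end{thm}

Throughout, $c$ and $C$ denote positive absolute constants whose values may change. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\lesssim b$ if $a\le n^Cb$. We write $a\approx b$ if $a\lesssim b\lesssim a$. The real numbers used by our algorithms are built from elementary functions, and are evaluated to polynomially many bits.

\begin{fact}\label{fact:tail}
There is an integer $K_0=O(n^2(1+t))$ with the following property. For any $\sigma\in S_n$, if a scenario is drawn with probability proportional to $t^k/k!$, then its length satisfies $\E\,2^k\le2^{K_0}$. The same holds for transitive scenarios.
\end{fact}

\begin{proof}
Let $d\le2n$ be the least possible length. The total weight is at least $t^d/d!$, so length $k$ has probability at most $n^{2d}(tn^2)^{k-d}/(k-d)!$. Hence $\E\,2^k\le(2n^2)^de^{2tn^2}$.
\end{proof}

\section{Set-up for transitive scenarios}\label{sec:setup}

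Index the cycles of $\sigma$ by $S=\{1,\dots,\ell\}$, with lengths $\mu_1\ge\dots\ge\mu_\ell$. A \emph{block} is a nonempty set $B\subseteq S$, and its \emph{mass} is $n_B=\sum_{i\in B}\mu_i$. Let $F_B(t)=\sum_kH_k(\sigma_B)t^k/k!$, where $\sigma_B$ is the restriction of $\sigma$ to the cycles in $B$. Splitting a scenario into its orbits gives
\begin{equation}\label{eq:orbits}
Z(\sigma,t)=\sum_{\pi\in\Pi(S)}\prod_{B\in\pi}F_B(t),
\end{equation}
where $\Pi(S)$ is the set of partitions of $S$ into blocks. The aim of this section is Corollary~\ref{cor:block}, which replaces $F_B$ by a product over the cycles of $B$. Statements made for $S$ apply equally to every block.

\subsection{An exact formula}
Put $\varsigma_m=2\sinh(mt/2)$. The next lemma is a form of the integrable structure found by Okounkov (2000). Related quadratic recursions are due to Dubrovin, Yang and Zagier (2017) and Louf (2021). We include a proof by the classical Wronskian argument of Crum (1955).

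\begin{lemma}\label{lem:rec}
Let $\chi_B=\varsigma_{n_B}F_B$. Then
\[\chi_S'=\frac{n^2}{2}\coth\Big(\frac{nt}2\Big)\chi_S+\sum_{\{A,B\}}n_An_B\,\chi_A\chi_B,\]
where the sum is over unordered partitions of $S$ into two blocks.
\end{lemma}

\begin{proof}
We use the standard notation $s_\lambda,h_m,p_\mu,z_\mu$ for symmetric functions, and write $c(\lambda)$ for the sum of the contents of $\lambda$. Set
\[\T(u,t)=\sum_\lambda\frac{\dim\lambda}{|\lambda|!}\,e^{u|\lambda|+tc(\lambda)}s_\lambda .\]
By Frobenius' character formula, the coefficient of $e^{un}p_\mu/z_\mu$ in $\T$ is $Z(\sigma,t)$. By \eqref{eq:orbits}, the same coefficient of $\log\T$ is $F_S(t)$.

The series $\psi_j=\sum_{m\ge j}h_{m-j}\,e^{mu+m^2t/2}/m!$ satisfy $\partial_t\psi_j=\frac12\partial_u^2\psi_j$. Let $W_N$ be the Wronskian of $\psi_0,\dots,\psi_{N-1}$ in $u$. Expand it by Cauchy--Binet, with indices $m_i=\lambda_i+N-i$. The Jacobi--Trudi identity and the formula $\dim\lambda/|\lambda|!=\prod_{i<j}(m_i-m_j)/\prod_im_i!$ give, modulo symmetric functions of degree above $N$,
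\[W_N=e^{\sum_{j<N}(ju+j^2t/2)}\,\T\big(u+(N-\tfrac12)t,\,t\big).\]
Let $\mathcal D=\partial_u^N-a\,\partial_u^{N-1}+\cdots$ be the monic operator annihilating $\psi_0,\dots,\psi_{N-1}$, so that $a=\partial_u\log W_N$. Then
\[(\partial_t-\tfrac12\partial_u^2-a_u)\mathcal D-\mathcal D(\partial_t-\tfrac12\partial_u^2)\]
is a differential operator in $u$ of order less than $N$ which annihilates these $N$ series. It is therefore zero. Consequently $\Psi=\mathcal D\psi_N=W_{N+1}/W_N$ satisfies $\Psi_t=\frac12\Psi_{uu}+a_u\Psi$.

Put $\T_\pm=\T(u\pm t/2,t)$ and $\chi=\log(\T_+/\T_-)$. Up to degree $N$ we have $\log\Psi=Nu+N^2t/2+\chi(u+Nt,t)$. Since $N$ is arbitrary,
\[\chi_t=\tfrac12\partial_u^2\log(\T_+\T_-)+\tfrac12\chi_u^2 .\]
The lemma is the coefficient of $e^{un}p_\mu/z_\mu$ in this equation.
\end{proof}

\begin{defn}
Let $X_1,\dots,X_\ell$ be independent, where $X_i$ has density $\gamma_{\mu_i}$ and $\gamma_m(u)=u^{m-1}e^{-u}/(m-1)!$ for $u>0$. Write $X(A)=\sum_{i\in A}X_i$, and put
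\[\theta_A=\frac{1-e^{-tn_A}}{1-e^{-tn}},\qquad \C=\{X\in\mathbb R_{>0}^S: X(A)\le\theta_AX(S)\text{ for all }A\subseteq S\},\qquad P_S(t)=\Pr[X\in\C].\]
\end{defn}

\begin{prop}\label{prop:exact}
$F_S(t)=\varsigma_n^{\,n-1}P_S(t)/n!$.
\end{prop}

\begin{proof}
For $\ell=1$ we have $P_S=1$, and this is the formula of Jackson (1988). Let $\ell\ge2$. By Lemma~\ref{lem:rec}, the quantities $p_B=n_B!\,F_B/\varsigma_{n_B}^{\,n_B-1}$ satisfy
\begin{equation}\label{eq:ode}
p_S'=\sum_{\{A,B\}}ab\binom na\frac{\varsigma_a^{\,a}\varsigma_b^{\,b}}{\varsigma_n^{\,n}}\,p_Ap_B\qquad(a=n_A,\ b=n_B).
\end{equation}
As $t\to0$, we have $p_S\to0$ because $F_S=O(t^{n+\ell-2})$. We also have $P_S\to0$, because $\theta_A+\theta_{S\setminus A}\to1$. By induction on $\ell$, it suffices to show that the $P_B$ satisfy \eqref{eq:ode}.

The vector $U=X/X(S)$ has the Dirichlet distribution, and $P_S$ is the probability of the polytope $\{U(A)\le\theta_A\text{ for all }A\}$. Its derivative is a sum over the facets $U(A)=\theta_A$. Fix one of them and let $B=S\setminus A$. By the concavity of $1-e^{-x}$, all constraints on this facet follow from those for subsets and supersets of $A$. These say exactly that the restrictions of $U$ to $A$ and to $B$ lie in the cones of $A$ and of $B$. The two normalized restrictions are Dirichlet vectors, independent of each other and of the beta variable $U(A)$. The facet therefore contributes
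\[\theta_A'\,\frac{(n-1)!}{(a-1)!\,(b-1)!}\,\theta_A^{a-1}(1-\theta_A)^{b-1}P_AP_B .\]
Now $\theta_A=e^{tb/2}\varsigma_a/\varsigma_n$ and $1-\theta_A=e^{-ta/2}\varsigma_b/\varsigma_n$. Hence
\[\theta_A^a(1-\theta_A)^b=\frac{\varsigma_a^{\,a}\varsigma_b^{\,b}}{\varsigma_n^{\,n}},\qquad\frac{\theta_A'}{\theta_A(1-\theta_A)}=\frac n2+\Big(\log\frac{\varsigma_a}{\varsigma_b}\Big)'.\]
Adding the contributions of $A$ and of $B$ gives the term $\{A,B\}$ of \eqref{eq:ode}.
\end{proof}

\subsection{Comparing the cone with a box}
For $x>0$ put
\[G(x)=\log\frac{\sinh(x/2)}{x/2},\qquad y(x)=xG'(x)=\frac x2\coth\frac x2-1,\qquad I=G+y=(xG)'.\]
The functions $G$ and $y$ are convex and increasing, and vanish at $0$. The ratio $y(x)/x^2$ is decreasing. Also
\begin{equation}\label{eq:y}
G\le y,\qquad x/2-1\le y(x)\le x^2/12,\qquad y(x)\asymp\min(x,x^2).
\end{equation}
Let $a_+=x/(1-e^{-x})$ and $a_-=e^{-x}a_+$. Define $\beta_m(x)=\int_{ma_-}^{ma_+}\gamma_m(u)\,du$, and let $\kappa_m=m^me^{-m}/(m-1)!\asymp\sqrt m$. Both endpoints satisfy $a_\pm e^{1-a_\pm}=e^{-I(x)}$, and $\log(a_+/a_-)=x$. Differentiating in $x$ therefore gives
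\begin{equation}\label{eq:beta}
\beta_m(x)=\kappa_m\int_0^xe^{-mI(u)}\,du\asymp\min(1,x\sqrt m),
\end{equation}
where the estimate uses $\beta_m\le1$ and $0\le I(u)\le u^2/6$.

The lower bound below is in the spirit of Pollak's rotation argument for parking functions.

\begin{prop}\label{prop:box}
With $x=tn$,
\[\frac1\ell\prod_{i=1}^\ell\beta_{\mu_i}(x)\le P_S(t)\le e\sqrt\ell\,\prod_{i=2}^\ell\beta_{\mu_i}(x).\]
\end{prop}

\begin{proof}
Since $X/X(S)$ is independent of $X(S)$, we may condition on $X(S)=n$. With $X_1^*=n-\sum_{i\ge2}X_i$, this gives
\begin{equation}\label{eq:cond}
P_S=\frac1{\gamma_n(n)}\,\E\big[\gamma_{\mu_1}(X_1^*)\,\mathbf 1\{(X_1^*,X_2,\dots,X_\ell)\in\C\}\big].
\end{equation}
On this event, the constraints for $\{i\}$ and $S\setminus\{i\}$ force $\mu_ia_-\le X_i\le\mu_ia_+$. By Stirling's formula, $\gamma_m\le m^{-1/2}$ and $\gamma_n(n)\ge1/(e\sqrt n)$. As $\mu_1\ge n/\ell$, the upper bound follows.

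For $k\in\mathbb Z^S$, put $\bar k=\sum_i\mu_ik_i/n$ and $(T_kX)_i=e^{x(k_i-\bar k)}X_i$. This defines a free action of $\mathbb Z^S/\mathbb Z\mathbf 1$ which preserves the measure $\prod_iX_i^{\mu_i-1}dX_i$. Every orbit contains a point $X$ which minimizes $X(S)$, and such a point lies in $\C$. Indeed, let $B=S\setminus A$ and apply $T_k$ with $k=-\mathbf 1_A$. We get
\[e^{-tn_B}X(A)+e^{tn_A}X(B)\ge X(A)+X(B),\]
which is equivalent to $X(A)\le\theta_AX(S)$.

Map each point of the open box $\prod_i(\mu_ia_-,\mu_ia_+)$ to a minimizer in its orbit, breaking ties in a fixed measurable way. This map is piecewise of the form $T_k$, and it does not decrease the remaining factor $e^{-X(S)}$ of the density. So it is enough to show that an orbit meets the box at most $\ell$ times.

Suppose that $X$ and $T_kX$ both lie in the box, and that the same index $j$ minimizes $X_j/\mu_j$ for both. For both points, every $\log\frac{X_i/\mu_i}{X_j/\mu_j}$ lies in $[0,x)$. These values differ by $x(k_i-k_j)$, so $k$ is constant.
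\end{proof}

\subsection{The weight of one cycle}
Define $\phi_m(x)=e^{mG(x)}\beta_m(x)/(\kappa_mx)$, and let $D=x\,\frac{d}{dx}$.

\begin{lemma}\label{lem:phi}
With $z=m\,y(x)$, we have $\phi_m\le e^z$ and
\[z\coth z-1\le D\log\phi_m\le\min(z,z^2),\qquad |D^2\log\phi_m|\le2\min(z,z^2).\]
In particular $\phi_m$ is increasing, and $D\log\phi_m\ge\max\{z-1,\;c\min(z,z^2)\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta} we have $\phi_m\le e^{mG}\le e^z$. We also have $D\log\phi_m=z-1+h$, where
\[1/h=\int_0^1e^{J(s)}\,ds,\qquad J(s)=m\big(I(x)-I(xs)\big).\]
The function $J$ is concave and decreasing, vanishes at $1$, and has mean $m(I(x)-G(x))=z$. Jensen's inequality gives $h\le e^{-z}$, which yields the upper bound on $D\log\phi_m$.

Let $J_0(s)=2z(1-s)$. The concave function $J-J_0$ has mean $0$ and vanishes at $1$, so it is first nonpositive and then nonnegative. Since $e^J$ is decreasing,
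\[\int_0^1(e^J-e^{J_0})\le\int_0^1e^J(J-J_0)\le0.\]
Thus $h\ge2z/(e^{2z}-1)$, which is the lower bound.

Finally, $Dh=h(1-z-Dz-h)$, so $D^2\log\phi_m=(1-h)Dz-h\,D\log\phi_m$. Here $0\le Dz\le2z$ and $0\le1-h\le\min(1,z)$.
\end{proof}

\begin{defn}
For a cycle $i$, a number $M>0$ and a block $B$, set
\[v_i(M)=\kappa_{\mu_i}\,tM\,\phi_{\mu_i}(tM),\qquad\Phi(B)=\prod_{i\in B}v_i(n_B),\qquad f_B=\frac{F_B(t)}{(te^{1-t/2})^{n_B}}.\]
We write $f_i=f_{\{i\}}$, and put $\Phi(\emptyset)=f_\emptyset=1$.
\end{defn}

\begin{cor}\label{cor:block}
If $B$ has $r$ cycles and mass $b$, then
\[\frac{c\,\Phi(B)}{r\sqrt b}\le f_B\le\frac{Cr\,\Phi(B)}{\min(1,t^2b^3)}.\]
Moreover, $f_i\ge\kappa_{\mu_i}/(t\mu_i^2)$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:exact} reads $f_B=\dfrac{\kappa_b\,e^{bG(tb)}}{b(1-e^{-tb})}\,P_B$, which gives the last assertion. Since $\Phi(B)=e^{bG(tb)}\prod_{i\in B}\beta_{\mu_i}(tb)$, Proposition~\ref{prop:box} gives the lower bound. For the upper bound, note that $\sqrt b\,(1-e^{-tb})\ge c\min(1,tb^{3/2})$. Note also that, by \eqref{eq:beta}, the longest cycle of $B$ has $\beta\ge c\,r^{-1/2}\min(1,tb^{3/2})$.
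\end{proof}

\section{Calculating $Z(\sigma,t)$ within a polynomial factor}\label{sec:poly}

Corollary~\ref{cor:block} cannot simply be substituted into \eqref{eq:orbits}. The errors would multiply over the blocks, and a sum over all set partitions would remain. We deal with both problems by reducing to a single block of unrestricted size.

\begin{thm}\label{thm:poly}
A deterministic polynomial-time algorithm computes a number $\widetilde Z(\sigma,t)\approx Z(\sigma,t)$.
\end{thm}

\begin{proof}
For $O\subseteq S$, let $\Z(O)=\sum_{\pi\in\Pi(O)}\prod_{B\in\pi}f_B$. By \eqref{eq:orbits}, we have to estimate $\Z(S)$. Until the last paragraph, assume $t\ge n^{-3}$.

Fix a large absolute constant $K$, and put
\[Y(M)=y(tM),\qquad L=K\log(2+1/t).\]
Then $e^{O(L)}\lesssim1$. We use the following terms.
\begin{itemize}
\item A block $B$ is \emph{hot} if $n_BY(n_B)\ge K|B|$, and \emph{cold} otherwise. The sum $\Z^{\rm cold}(O)$ is $\Z(O)$ restricted to partitions into cold blocks.
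\item Let $r^*$ be the largest $r$ with $\mu_rY(\mu_1+\dots+\mu_r)\ge L$, or $0$ if there is none. The cycles $1,\dots,r^*$ are \emph{large}, and $R$ is the set of the other cycles.
\item The set $\F(M)$ consists of the large cycles together with all $i$ satisfying $\mu_iY(M)\ge L$. A set $U\subseteq S$, possibly empty, is \emph{closed} if $\F(n_U)\subseteq U$.
\end{itemize}
If $U$ is closed, then every $i\in\F(n_U)$ satisfies $\mu_iY(n_U)\ge L$, because $U$ contains all the large cycles.

The first two claims merge blocks. Let $U$ have mass $M$, and let $B\subseteq U$ have $r$ cycles and mass $b$. Then
\begin{equation}\label{eq:gain}
\Phi(B)=\rho(B)\Big(\frac bM\Big)^r\prod_{i\in B}v_i(M),\qquad\rho(B)=\prod_{i\in B}\frac{\phi_{\mu_i}(tb)}{\phi_{\mu_i}(tM)}.
\end{equation}
By Lemma~\ref{lem:phi}, each factor of $\rho(B)$ is at most $1$. If $b\le M/2$, the factor for $i$ is also at most $e^{1-\mu_iY(M)/6}$. To see this, integrate $D\log\phi_{\mu_i}\ge\mu_iY(M)/4-1$ over $[tM/2,tM]$ with respect to $dx/x$.

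We also need the weighted form of Cayley's formula, $\sum_{\pi\in\Pi(U)}\prod_{B\in\pi}\xi\,n_B^{|B|-1}=\xi(\xi+M)^{|U|-1}$. It gives
\begin{equation}\label{eq:cayley}
\sum_{\pi\in\Pi(U)}\prod_{B\in\pi}\frac{\xi}{n_B}\Big(\frac{n_B}M\Big)^{|B|}=\frac\xi M\Big(1+\frac\xi M\Big)^{|U|-1}.
\end{equation}

\begin{claim}\label{cl:hot}
The partitions of $U$ into hot blocks contribute at most $Cn\,\Phi(U)$ to $\Z(U)$.
\end{claim}

\begin{proof}
Assume that $U\ne\emptyset$ has such a partition, and put $\xi=1/Y(M)$. Adding the inequalities which define hot blocks gives $\xi/M\le1/(K|U|)$. A hot block has $t^2b^3\ge1$ by \eqref{eq:y}, so $f_B\le Cr\Phi(B)$.

If $b\le M/2$, put $u=bY(M)\ge Kr$. For $K$ large,
\[Cr\rho(B)\le Cr\,e^{r-u/6}\le1/u=\xi/b.\]
At most one block has $b>M/2$, and for it $Cr\rho(B)\le(CnM/\xi)\cdot\xi/b$. Now apply \eqref{eq:gain} and \eqref{eq:cayley}.
\end{proof}

\begin{claim}\label{cl:merge}
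$\displaystyle\sum_{U\text{ closed}}\Phi(U)\,\Z(S\setminus U)\lesssim\Z(S)\lesssim\sum_{U\text{ closed}}\Phi(U)\,\Z^{\rm cold}(S\setminus U)$.
\end{claim}

\begin{proof}
For the first inequality, $\Phi(U)\lesssim f_U$, and $\sum_Uf_U\Z(S\setminus U)$ counts each partition at most $\ell+1$ times.

For the second, take a partition of $S$ and let $U_0$ be the union of its hot blocks. Starting from $U=U_0$, keep adding to $U$ any block outside it which meets $\F(n_U)$. This ends with a closed set $U$, say of mass $M$. All blocks outside $U$ are cold, and each added block contains a cycle $i$ with $\mu_iY(M)\ge L$.

Fix $U$ and the partition of $S\setminus U$. By Claim~\ref{cl:hot}, we may sum over the partitions of $U_0$ and treat $U_0$, if nonempty, as one marked block of weight $Cn\Phi(U_0)$. An added block with $b\le M/2$ satisfies
\[\frac{Cr\rho(B)}{\min(1,t^2b^3)}\le CM(1+t^{-2})\,e^{-\max(L,Y(M))/6}\le\frac1M\le\frac1b\]
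for $K$ large, because $M\le2(1+Y(M))/t$. The marked block, and a possible block with $b>M/2$, obey the corresponding bound up to a polynomial factor. There are at most $\ell+1$ choices for the mark. So \eqref{eq:gain} and \eqref{eq:cayley}, with $\xi=1$, bound the total weight inside $U$ by $n^C\Phi(U)$.
\end{proof}

The constant $K$ is now fixed. The next three claims evaluate the part outside $U$. Put $w_B=f_B/\prod_{i\in B}f_i$.

\begin{claim}\label{cl:cold}
A cold block with $r\ge2$ cycles and mass $b$ satisfies $w_B\le C^r\,t^{2r-2}\,b^{r-3}\prod_{i\in B}\mu_i^2$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:phi}, $\Phi(B)\le e^{Kr}\prod_{i\in B}\kappa_{\mu_i}tb$. Corollary~\ref{cor:block} then gives the stated bound with $Cre^{Kr}\max(1,t^2b^3)$ in place of $C^r$. Since $B$ is cold, \eqref{eq:y} gives $\min(tb^2,t^2b^3)=O(r)$. In either case $t^2b^3=O(r^2)$.
\end{proof}

\begin{claim}\label{cl:sparse}
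For every constant $\eta>0$ there is a constant $A\ge1$ such that $\lambda=(At^2L)^{1/3}$ satisfies
\[t^2\sum_{i\in R}\mu_i\min(\mu_i,1/\lambda)\le\eta\lambda.\]
\end{claim}

\begin{proof}
For real $m>0$, let $\mathcal M(m)$ be the total mass of the cycles in $R$ of length at least $m$. Applying the maximality of $r^*$ to the last of these cycles gives $\max(m,1)\,Y(\mathcal M(m))<L$. By \eqref{eq:y},
\[t\mathcal M(m)\le C\big(\sqrt{L/m}+Lm^{-3/4}\big).\]
The left side of the claim therefore equals
\[t^2\int_0^{1/\lambda}\mathcal M(m)\,dm\le Ct\big(\sqrt{L/\lambda}+L\lambda^{-1/4}\big)=C\lambda\big(A^{-1/2}+A^{-5/12}\,t^{1/6}L^{7/12}\big).\]
If $R\ne\emptyset$, then $y(t)<L$. This forces $t=O(1)$, and hence $t^{1/6}L^{7/12}=O(1)$. Now take $A$ large.
\end{proof}

Fix a small $\eta$, to be specified in the next proof. Call $i\in R$ \emph{small} if $\lambda\mu_i\le1$, and \emph{medium} otherwise. Multiplying Claim~\ref{cl:sparse} by $\lambda^2/t^2$ gives
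\begin{equation}\label{eq:budget}
\sum_{i\text{ medium}}\lambda\mu_i+\sum_{i\text{ small}}(\lambda\mu_i)^2=O(L).
\end{equation}
Define vectors in $L^2(0,\infty)$ by $\zeta_m(u)=tm^2e^{-mu}/\sqrt2$. Let $V(O)$ be the sum of $\zeta_{\mu_i}$ over the small cycles $i\in O$. We have
\[2\langle\zeta_{\mu_i},\zeta_{\mu_j}\rangle=\omega_{ij}:=\frac{t^2\mu_i^2\mu_j^2}{\mu_i+\mu_j},\qquad\|\zeta_m\|=\tfrac12tm^{3/2}.\]

\begin{claim}\label{cl:gas}
For every $O\subseteq R$, we have $\Z^{\rm cold}(O)\lesssim e^{\|V(O)\|^2}\prod_{i\in O}f_i\lesssim\Z(O)$.
\end{claim}

\begin{proof}
First consider two small cycles with $\mu_i\ge\mu_j$. Then $t^2\mu_i^3=(\lambda\mu_i)^3/(AL)$. Integrate \eqref{eq:ode} for the block $\{i,j\}$, using $\varsigma_m=tm\,e^{O(t^2m^2)}$. This gives
\[w_{ij}=\omega_{ij}\,e^{O(t^2\mu_i^3)}=\omega_{ij}\big(1+O(\lambda\mu_i)\big).\]
For any small $i$, Claim~\ref{cl:sparse} gives $\sum_{j\text{ small}}\omega_{ij}\le t^2\mu_i\sum_{j\text{ small}}\mu_j^2\le\eta\lambda\mu_i$. So $d_i:=\sum_{j\ne i,\ j\text{ small}}w_{ij}=O(\lambda\mu_i)$. Let $E$ be the sum of $w_{ij}$ over the unordered pairs of small cycles in $O$. By \eqref{eq:budget},
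\[E=\|V(O)\|^2+O(L),\qquad\sum_{i\text{ small}}d_i^2=O(L).\]

\emph{Lower bound.} The ratio $\Z(O)/\prod f_i$ is at least the total weight of matchings on the small cycles of $O$, with edge weights $w_{ij}$. Add the edges of this complete graph one at a time. Adding $ij$ multiplies the total weight by $1+w_{ij}q$, where $q$ is the probability that $i$ and $j$ are both unmatched in the current graph. An edge is used with probability at most its weight, so $q\ge1-d_i-d_j$. Using $\log(1+u)\ge u-u^2/2$, the logarithm of the total is at least $E-2\sum d_i^2$.

\emph{Upper bound.} Put $\alpha_i=e^{2\lambda\mu_i}$ for medium cycles and $\alpha_i=1$ for small ones, and let $\alpha_B=\prod_{i\in B}\alpha_i$. Then
\[\frac{\Z^{\rm cold}(O)}{\prod_{i\in O}f_i}\le\alpha_O\exp\Big(\sum_{B\subseteq O\text{ cold},\ |B|\ge2}\frac{w_B}{\alpha_B}\Big),\]
and $\alpha_O=e^{O(L)}$ by \eqref{eq:budget}. Pairs of small cycles contribute at most $E$ to the sum. For the other blocks we use Claims~\ref{cl:cold} and~\ref{cl:sparse}, together with
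\[\mu_i^2e^{\lambda\mu_i}/\alpha_i\le e\,\mu_i\min(\mu_i,1/\lambda).\]
A cold pair containing a medium cycle $i$ has $w_{ij}\le Ct^2\mu_i\mu_j^2$. So these pairs contribute $O(\sum_{i\text{ medium}}\lambda\mu_i)=O(L)$. For $r\ge3$ we have $b^{r-3}\le r!\,\lambda^{3-r}e^{\lambda b}$, so the blocks with $r$ cycles contribute at most
\[\frac{\lambda^3}{t^2}\Big(\frac{Ct^2}{\lambda}\sum_{i\in R}\frac{\mu_i^2e^{\lambda\mu_i}}{\alpha_i}\Big)^r\le AL\,(Ce\eta)^r .\]
Here $C$ is the constant of Claim~\ref{cl:cold}. We choose $\eta=1/(2Ce)$, and then the sum over $r$ is $O(L)$.
\end{proof}

The complement of a closed set lies in $R$. So Claims~\ref{cl:merge} and~\ref{cl:gas} show that
\begin{equation}\label{eq:one}
\Z(S)\approx\sum_{U\text{ closed}}\Phi(U)\,e^{\|V(S\setminus U)\|^2}\prod_{i\notin U}f_i .
\end{equation}
It remains to linearize the quadratic term. We do so with a Maurey-type rounding argument.

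\begin{claim}\label{cl:net}
For each $M\in\{1,\dots,n\}$, one can list a set $\mathcal W_M$ of $e^{O(L)}$ vectors such that every closed $U$ of mass $M$ satisfies $\|V(S\setminus U)-W\|^2=O(L)$ for some $W\in\mathcal W_M$.
\end{claim}

\begin{proof}
Let $T$ be the set of small cycles outside $\F(M)$. Then $V(S\setminus U)=V(T)-V(T\cap U)$, and $V(T)$ is known. So it suffices to approximate $V(T\cap U)$, and we may assume $T\ne\emptyset$. Each $i\in T$ has $\mu_i<L/Y(M)$, whence
\[\sum_{i\in T\cap U}\|\zeta_{\mu_i}\|\le tM\sqrt{L/Y(M)}.\]
If $tM\le1$, this is $O(\sqrt L)$, and the zero vector will do.

If $tM>1$, then $tM\asymp Y(M)<L$. So the sum is $O(L)$, and all lengths in $T$ are $O(L)$. Thus $V(T\cap U)=\sum_{m\le CL}c_m\,\zeta_m/\|\zeta_m\|$, with $c_m\ge0$ and $\sum c_m=O(L)$. Round each $c_m$ to an adjacent integer, independently and without bias. The mean squared error is $O(L)$, so some rounding has squared error $O(L)$. There are $e^{O(L)}$ nonnegative integer vectors with $O(L)$ coordinates and sum $O(L)$, and we list them all.
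\end{proof}

Since $2\langle V,W\rangle-\|W\|^2=\|V\|^2-\|V-W\|^2$, for sets $U$ of mass $M$ we may replace $e^{\|V\|^2}$ in \eqref{eq:one} by $\sum_{W\in\mathcal W_M}e^{2\langle V,W\rangle-\|W\|^2}$. For fixed $M$ and $W$, the sum over closed sets of mass $M$ is then the coefficient of $q^M$ in
\[e^{-\|W\|^2}\prod_{i\in\F(M)}v_i(M)q^{\mu_i}\prod_{i\notin\F(M)}\Big(v_i(M)q^{\mu_i}+f_i\,e^{2\langle V(\{i\}),W\rangle}\Big).\]
This polynomial has degree $n$ and explicit nonnegative factors, so it can be multiplied out in polynomial time. The term $U=\emptyset$, if present, is explicit. No exact comparison of real numbers is needed. In the definitions of large, small and closed, we may replace $L$, $\lambda$ and $Y$ by rational approximations within a factor $2$, keeping $Y$ nondecreasing. Only the constants change.

Finally, suppose that $t<n^{-3}$. Then every block is cold. Claim~\ref{cl:cold} holds for all $t$, and it gives $w_B\le(Cn^{-3})^{|B|-1}$. Hence $\sum_{|B|\ge2}w_B=O(1)$, and $\Z(S)\asymp\prod_if_i$.
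\end{proof}

\section{Stochastic Approximations for $Z(\sigma,t)$}\label{sec:Z}

\begin{thm}\label{thm:main}
The partition function $Z(\sigma,t)$ has an FPRAS. Moreover, a scenario for $\sigma$ can be sampled with probability proportional to $t^k/k!$, where $k$ is its length, with error $\delta$ in time polynomial in the size of the instance and $\log(1/\delta)$.
\end{thm}

\begin{proof}
Let $K>K_0$ be an integer, with $K_0$ as in Fact~\ref{fact:tail}. Consider a word $v=(\tau_1,\dots,\tau_j)$ of transpositions with $j\le K$, and put $\sigma'=\tau_j\cdots\tau_1\sigma$. The scenarios which begin with $v$ have total weight
\[W(v)=\sum_{k\ge0}N_k(\sigma')\frac{t^{j+k}}{(j+k)!}.\]
For $j=0$, Theorem~\ref{thm:poly} estimates $W(v)$ directly. Let $j\ge1$. The terms with $k\le K$ make up at least half of $W(v)$, by Fact~\ref{fact:tail} and because $k!/(j+k)!$ decreases in $k$. For $0\le s\le t$, the ratio of $\frac{(t-s)^js^k}{j!\,k!}$ to $\frac{t^{j+k}}{(j+k)!}$ is a binomial probability. It is always at most $1$, and it is at least $1/(j+k+1)$ at $s_k=tk/(j+k)$. Therefore
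\[\frac{W(v)}{2(2K+1)}\le\sum_{k=0}^K\frac{(t-s_k)^j}{j!}\,Z(\sigma',s_k)\le(K+1)\,W(v),\]
where $Z(\sigma',0)=N_0(\sigma')$. So Theorem~\ref{thm:poly} gives an estimate $\widetilde W(v)$ which is correct within a factor $(nK)^C$.

Now form the prefix tree of all words of length at most $K$. To each word of length $j<K$ with product $\sigma$, attach a leaf of weight $t^j/j!$. Regard each word $v$ of length $K$ as a \emph{dummy} leaf of weight $\widetilde W(v)$. We take the dummy weights to be dyadic, so that clearing denominators makes all weights integers of polynomial length.

The total weight below any word $v$ is within a polynomial factor of $\widetilde W(v)$, so Theorem~\ref{thm:SJ} applies. By Fact~\ref{fact:tail}, the omitted scenarios and the dummy leaves each have total weight at most $(nK)^C2^{K_0-K}Z(\sigma,t)$. Taking $K=C(K_0+\log(1/\epsilon))$ gives the FPRAS, and taking $K=C(K_0+\log(1/\delta))$ gives the sampler.
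\end{proof}

Assigning sorted uniform times in $[0,t]$ to the sampled transpositions yields a trajectory of the walk conditioned on its endpoint. Note also that $t\,\partial_t\log Z$ is a mean length, so it lies in $[0,K_0]$. Thus a search over a geometric grid finds, in polynomial time, a value of $t$ in a given interval $[t_1,t_2]\subset(0,\infty)$ whose likelihood is within a factor $1+\epsilon$ of the maximum there.

\section{Stochastic Approximations for $H_k(\sigma)$}\label{sec:H}

Put $d=n+\ell-2$ and $k=d+2g$. We will extract $H_k(\sigma)$ from $F_S(t)$ by finding a time $t$ at which length $k$ is not too unlikely. The first step is a positivity property.

\begin{lemma}\label{lem:pos}
There is a finite, compactly supported measure $\rho\ge0$ on $[0,\infty)$ such that $F_S(t)=t^d\int\cosh(tu)\,\rho(du)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the class of functions $\int e^{tu}\rho(du)$ with $\rho\ge0$ finite and compactly supported in $\mathbb R$. It is closed under sums and products. Put $q(A)=1-e^{-tn_A}$ and
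\[Q_S=\{u\in\mathbb R^S:\ u(A)\le q(A)\text{ for all }A,\ \ u(S)=q(S)\}.\]
For a vector $\nu$ of positive integers with sum $|\nu|$, let
\[V_S(\nu)=\int_{Q_S}\prod_i\frac{u_i^{\nu_i-1}}{(\nu_i-1)!}\,du,\]
with Lebesgue measure on any $\ell-1$ of the coordinates. Proposition~\ref{prop:exact} says that $F_S=\frac1ne^{t\binom n2}V_S(\mu)$. We claim that $V_S(\nu)\in t^{|\nu|+\ell-2}\mathcal L$.

Cut $[0,n]$ into consecutive intervals $J_i$ of lengths $\mu_i$, and let $J_A=\bigcup_{i\in A}J_i$. Put $u_i^*=\int_{J_i}te^{-tx}dx\in t\mathcal L$. Then $u^*(S)=q(S)$, and integration by parts gives
\[q(A)-u^*(A)=t^2\int_0^ne^{-tx}\big(\min(x,n_A)-|J_A\cap[0,x]|\big)\,dx\in t^2\mathcal L.\]
As in Proposition~\ref{prop:exact}, the facet $u(A)=q(A)$ of $Q_S$ is $Q_A\times e^{-tn_A}Q_B$, where $B=S\setminus A$. Apply the divergence theorem to the integrand multiplied by $u-u^*$. This gives
\[(|\nu|-1)V_S(\nu)=\sum_{i:\,\nu_i\ge2}u_i^*\,V_S(\nu-\mathbf 1_{\{i\}})+\sum_{\emptyset\ne A\subsetneq S}\big(q(A)-u^*(A)\big)e^{-tn_A(|\nu_B|-1)}V_A(\nu_A)V_B(\nu_B).\]
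The claim follows by induction on $|\nu|$, starting from $V=1$ when $|\nu|=1$. So $F_S/t^d\in\mathcal L$. This function is even, so we may symmetrize the measure.
\end{proof}

\begin{lemma}\label{lem:hit}
In polynomial time one can find a rational $t$ such that $t$ and $1/t$ are at most $(n+k)^C$ and
\[H_k(\sigma)\,t^k/k!\ge(n+k)^{-C}F_S(t).\]
\end{lemma}

\begin{proof}
Write $x=tn$ and $z_i=\mu_iy(x)$. Put
\[\Lambda(x)=\sum_i\log\phi_{\mu_i}(x)-G(x),\qquad\Sigma(x)=\sum_i\min(z_i,z_i^2).\]
Lemma~\ref{lem:phi} gives
\[c\Sigma-4\le D\Lambda\le\Sigma,\qquad D^2\Lambda\le2\Sigma.\]
For the first inequality, recall that $DG=y$. It is immediate if $y\le4$. Otherwise $D\Lambda\ge\frac34ny-y\ge\Sigma/4$. Also, $\Sigma$ changes by a factor of at most $e^4$ when $\log x$ changes by at most $1$.

Let $m=\max\{2g,\;C_1\log(n+k)\}$, with $C_1$ a large constant. By bisection, find $x$ with $|D\Lambda(x)-m|\le1$. Then $\Sigma(x)\asymp m$, so $c/\sqrt n\le x\le Cm$.

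By Propositions~\ref{prop:exact} and~\ref{prop:box}, $F_S(t)$ equals a constant depending only on $\sigma$, times $x^{d+1}e^{\Lambda(x)}$, times a factor between $1/\ell$ and $e\sqrt\ell/\beta_{\mu_1}(x)$. Hence $\widehat F(t)=F_S(t)/t^d$ satisfies, for $|\delta|\le1$,
\[\log\frac{\widehat F(e^\delta t)}{\widehat F(t)}\le\delta m+Cm\delta^2+C\log n,\]
with constants which do not depend on $C_1$.

Draw $u$ with probability proportional to $\cosh(tu)\rho(du)$, and let $X=tu$. Since $\cosh(e^\delta X)/\cosh X\ge\frac12e^{\delta X}$, we have $\E e^{\delta X}\le2\widehat F(e^\delta t)/\widehat F(t)$. Apply Markov's inequality with $\delta=\pm\sqrt{(\log n)/m}$. It shows that, with probability at least $1/2$,
\[|X-m|\le C\sqrt{m\log n}\le m/2,\]
provided $C_1$ is large enough. By Lemma~\ref{lem:pos},
\[\frac{H_k(\sigma)\,t^k/k!}{F_S(t)}=\E\,\frac{X^{2g}}{(2g)!\cosh X}\ge\E\,\frac{e^{-X}X^{2g}}{(2g)!}.\]
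Consider the last integrand on the above event. If $m=2g$, it is at least $e^{-(X-m)^2/m}/(e\sqrt m)$. If $m>2g$, it is at least $e^{-3m/2}2^{-m}$, and in this case $m=O(\log(n+k))$. Both bounds are at least $(n+k)^{-C}$.
\end{proof}

Theorem~\ref{thm:SJ} does not apply directly here, because removing a transposition can destroy transitivity. We estimate and sample by other means.

\begin{lemma}\label{lem:sample}
In time polynomial in the size of $(\sigma,t)$, in $1/t$ and in $1/\epsilon$, one can
\begin{itemize}
\item[(a)] estimate $F_S(t)$ within a factor $1+\epsilon$, with probability at least $3/4$;
\item[(b)] sample a transitive scenario with probability proportional to $t^j/j!$, where $j$ is its length, with error $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Estimate the expectation in \eqref{eq:cond} by drawing each $X_i$, $i\ge2$, conditionally on $X_i\in[\mu_ia_-,\mu_ia_+]$. By Proposition~\ref{prop:box} and its proof, the resulting nonnegative estimator never exceeds $e\ell^{3/2}/\beta_{\mu_1}(tn)$ times its mean. So polynomially many samples suffice. To test membership in $\C$, sort the cycles by decreasing $X_i/\mu_i$ and check the initial segments. This is enough because $\theta_A$ is a concave function of $n_A$.

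(b) A \emph{history} is a transitive scenario together with increasing event times in $[0,t]$. With Lebesgue measure on the times, the histories have total weight $F_S(t)$. Remove the last event, a transposition $\tau$ at time $s$. What remains has product $\sigma\tau$ and has one or two orbits. This gives the cut-and-join equation of Goulden and Jackson (1997):
\[F_S(t)=\int_0^t\sum_\tau\Big(F_{S_\tau}(s)+\sum_{\{A,B\}}F_A(s)F_B(s)\Big)ds.\]
Here $S_\tau$ is the set of cycles of $\sigma\tau$, and $\{A,B\}$ ranges over the partitions of $S_\tau$ which separate the two points of $\tau$. To generate a random history, draw $s$, $\tau$ and a term in proportion to the integrand. Then recurse with horizon $s$, and merge the results by time. A branch stops when it reaches a single point.

By Fact~\ref{fact:tail}, the mean number of events is at most $K_0$. Let $K=\lceil4K_0/\epsilon\rceil$. With probability at least $1-\epsilon/2$, there are at most $K$ events and none occurs before time $t/K$. So we may restrict each draw to $s\ge t/K$ and stop after $K$ draws. It then suffices to make each draw with error $\epsilon/(2K)$.

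Cut the range of $s$ into polynomially many intervals whose endpoints have ratio at most $1+1/K_0$. Since $sF_B'/F_B\le K_0$, each $F_B$ varies by a bounded factor on each interval. Replace $F_B(s)$ by $(se^{1-s/2})^{n_B}\Phi(B)$, evaluated at the left endpoint. By Corollary~\ref{cor:block}, this changes the integrand by a polynomially bounded factor.

We can sample from the modified integrand. Indeed, for fixed masses $n_A=a$ and $n_B=b$, the sum over $\{A,B\}$ is a coefficient of $\prod_i\big(v_i(a)q^{\mu_i}+v_i(b)\big)$, with the two cycles meeting $\tau$ assigned to opposite sides. A term of this coefficient can be drawn by dynamic programming. We correct the draw by rejection, estimating the true weights by (a) to relative accuracy $c\epsilon/K$, and taking medians to make the failure probability exponentially small. The acceptance probability is inverse polynomial, so this gives the required error in polynomial time.
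\end{proof}

\begin{thm}\label{thm:H}
The number $H_k(\sigma)$, and hence the simple Hurwitz number of any genus and any profile, has an FPRAS. A uniform transitive scenario of length $k$, if one exists, can be sampled with error $\delta$ in time polynomial in $n$, $k$ and $1/\delta$.
\end{thm}

\begin{proof}
If $k-d$ is negative or odd, then $H_k(\sigma)=0$. Otherwise take $t$ from Lemma~\ref{lem:hit}. Under the target distribution of Lemma~\ref{lem:sample}(b), the length equals $k$ with probability $p\ge(n+k)^{-C}$, and conditionally on this the scenario is uniform. Run that sampler with error $c\delta(n+k)^{-C}$ and reject all other lengths. This gives the required sampler.

In the same way, the observed frequency of length $k$ estimates $p$ to any inverse polynomial relative accuracy. Since $H_k(\sigma)=k!\,t^{-k}\,p\,F_S(t)$, Lemma~\ref{lem:sample}(a) completes the proof.
\end{proof}

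\section{Conclusion}

For two genomes evolving by fusions and fissions, the restriction to shortest scenarios can be removed without losing polynomial-time approximation or sampling. Simple Hurwitz numbers can likewise be approximated in polynomial time in every genus. We have not tried to optimize the polynomials, and the one in Theorem~\ref{thm:main} has large degree.

We leave two questions open. The first is whether $N_k(\sigma)$ has an FPRAS for each prescribed $k$. Theorem~\ref{thm:main} gives this only for lengths which have inverse polynomial probability at some time $t$, and Lemma~\ref{lem:hit} concerns transitive scenarios alone. The second is whether Theorem~\ref{thm:main} extends to the full Double Cut-and-Join model, with gene orientations and linear chromosomes. Our proof would need a replacement for Lemma~\ref{lem:rec} in that model.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

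Chapuy, G., B. Louf and H. Walsh (2024). Random partitions under the Plancherel--Hurwitz measure, high genus Hurwitz numbers and maps. \emph{Ann. Probab.} 52.

Crum, M. M. (1955). Associated Sturm--Liouville systems. \emph{Quart. J. Math.} 6.

Dias, Z. and J. Meidanis (2001). Genome rearrangements distance by fusion, fission, and transposition is easy. \emph{Proc. SPIRE 2001}.

Dubrovin, B., D. Yang and D. Zagier (2017). Classical Hurwitz numbers and related combinatorics. \emph{Mosc. Math. J.} 17.

Duchi, E., D. Poulalhon and G. Schaeffer (2014). Uniform random sampling of simple branched coverings of the sphere by itself. \emph{Proc. SODA 2014}.

Ekedahl, T., S. Lando, M. Shapiro and A. Vainshtein (2001). Hurwitz numbers and intersections on moduli spaces of curves. \emph{Invent. Math.} 146.

Eriksen, N. and A. Hultman (2004). Estimating the expected reversal distance after a fixed number of reversals. \emph{Adv. Appl. Math.} 32.

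Goulden, I. P. and D. M. Jackson (1997). Transitive factorisations into transpositions and holomorphic mappings on the sphere. \emph{Proc. Amer. Math. Soc.} 125.

Jackson, D. M. (1988). Some combinatorial problems associated with products of conjugacy classes of the symmetric group. \emph{J. Combin. Theory Ser. A} 49.

Louf, B. (2021). Simple formulas for constellations and bipartite maps with prescribed degrees. \emph{Canad. J. Math.} 73.

Louf, B. and L. Teyssier (2026). Very high genus double Hurwitz numbers via mixing times. arXiv:2610.16818.

Mikl\'os, I. and H. Smith (2015a). The computational complexity of calculating partition functions of optimal medians with Hamming distance. arXiv:1506.06107.

Mikl\'os, I. and H. Smith (2015b). Sampling and counting genome rearrangement scenarios. \emph{BMC Bioinformatics} 16 (Suppl. 14), S6.

Mikl\'os, I. and E. Tannier (2012). Approximating the number of double cut-and-join scenarios. \emph{Theoret. Comput. Sci.} 439.

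Okounkov, A. (2000). Toda equations for Hurwitz numbers. \emph{Math. Res. Lett.} 7.

Serdoz, S., A. Egri-Nagy, J. Sumner, B. R. Holland, P. D. Jarvis, M. M. Tanaka and A. R. Francis (2017). Maximum likelihood estimates of pairwise rearrangement distances. \emph{J. Theoret. Biol.} 423.

Sinclair, A. and M. Jerrum (1989). Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82.

Terauds, V. and J. Sumner (2020). A new algebraic approach to genome rearrangement models. arXiv:2012.11665.

\endgroup

\end{document}
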